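\documentclass[11pt,a4paper]{article}

\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\ul}{\underline}

\title{A Duality Proof of the Picard Convergence Rate\\ for Path-Dependent FBSDEs}
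\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Jang and Park on the Picard scheme for path-dependent forward-backward stochastic differential equations (FBSDEs). For coefficients that are Lipschitz in the supremum norm, we show that the mean-square error after $m$ iterations on a partition $\pi$ is at most of order $|\pi|\log(1/|\pi|)+2^{-m}$. The difficult step is to approximate the martingale integrand by adapted step processes. We carry it out by shifting the Brownian motion in the direction of the approximation error. The error has conditional mean zero on each interval of $\pi$, so the shift barely moves the forward path, and Girsanov's theorem then forces the error to be small. No coefficient is differentiated or smoothed in the path variable, and no implicit scheme is needed.
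\end{abstract}

\section{Introduction}

\subsection{Overview}

Stochastic models with memory lead to equations whose coefficients depend on the past of the state. A volatility may be a function of a moving average, for example, and a payoff may be a function of a running maximum. Such models are described by the FBSDE
\begin{align*}
 dX(s)&=b(s,X_s)\,ds+\sigma(s,X_s)\,dW(s),\\
 dY(s)&=-f(s,X_s,Y(s),Z(s))\,ds+Z(s)\cdot dW(s),\qquad Y(T)=g(X_T),
\end{align*}
where $X_s$ is the path of $X$ stopped at $s$. Jang and Park~\cite[Theorem~3.9]{JP} proved that, for Lipschitz coefficients, the $m$-th iterate of the discrete Picard scheme on a fine partition $\pi$ has mean-square error at most
\begin{equation}\label{eq:JP}
 C\Big(|\pi|\log\frac1{|\pi|}+\Big(\frac12+C|\pi|\Big)^m\Big).
\end{equation}
The scheme produces adapted step processes. Any proof of \eqref{eq:JP} must therefore bound $Z-\Pi Z$, where $\Pi$ is the orthogonal projection onto such processes. Most of the work in \cite{JP} goes into this bound.

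This paper proves the same theorem in two steps. First, we bound $Z-\Pi Z$ by duality (Proposition~\ref{prop:reg}). To outline the argument, take $X=W$, $f=0$ and a $1$-Lipschitz functional $g$. For a bounded adapted process $v$, shifting $W$ by $\epsilon\int_0^\cdot v\,dr$ changes $g(W)$ by at most $\epsilon\sup_s|\int_0^sv\,dr|$. By Girsanov's theorem, it changes the mean of $g(W)$ by $\epsilon\,\E\int_0^TZ\cdot v\,ds$ to first order. Hence
\begin{equation}\label{eq:model}
 \E\int_0^TZ\cdot v\,ds\le\E\sup_{s\le T}\Big|\int_0^sv\,dr\Big|,
\end{equation}
and this extends to all square-integrable adapted $v$. Now choose $v=Z-\Pi Z$. The left side is $\|v\|^2$, the squared norm of $v$ in $L^2(ds\otimes d\bP)$. The integrals of $v$ over the intervals of $\pi$ are martingale differences, so the right side is at most $C\sqrt{|\pi|}\,\|v\|$. Thus $\|v\|^2\le C|\pi|$. For general coefficients, \eqref{eq:model} holds with a weight inside the integral on the right and a slightly higher moment (Lemma~\ref{lem:dual}), and the same choice of $v$ works.

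Second, we compare each Picard iterate directly with the exact solution. One energy estimate then controls the discretization error and the iteration error together (Theorem~\ref{thm:main}).

The assumptions are those of \cite[Theorem~3.9]{JP}. In particular, the dimensions are arbitrary, the partition need not be uniform, and $\sigma$ may be unbounded and degenerate. Apart from classical stochastic calculus, we use only well-posedness and moment bounds for Lipschitz equations, which are stated in Proposition~\ref{prop:standard}.

\subsection{Related literature}

Nonlinear BSDEs were introduced by Pardoux and Peng~\cite{PP}. Zhang~\cite{Zhang} proved the $L^2$-regularity of $Z$ for a Markovian diffusion and driver, with a terminal value that is Lipschitz in the supremum norm. His proof uses a representation of $Z$ through variational equations and builds on the work of Ma and Zhang~\cite{MZ}, who obtained path regularity of $Z$ from a bound on conditional variation. Inequality \eqref{eq:model} can be viewed as a dual form of a bound of that kind. Hu, Nualart and Song~\cite{HNS} treated general terminal values under conditions on Malliavin derivatives. The forward Picard scheme and its analysis in the Markovian case are due to Bender and Denk~\cite{BD}.

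The closest work is that of Jang and Park~\cite{JP}, which contains the only earlier proof of \eqref{eq:JP} known to us. For smooth coefficients they sample the path at finitely many dates, differentiate the solution with respect to every sample, and estimate the resulting family of linear BSDEs uniformly in the number of dates. They reach Lipschitz coefficients by extending, projecting and mollifying the functionals on path space. Finally, they compare the iterates with the solution through an implicit scheme, as in \cite{BD}. The present proof uses none of these constructions and no result of \cite{JP}.

Our tools have a long history. Haussmann~\cite{Haussmann} and Bismut~\cite{Bismut} used adapted shifts and Girsanov's theorem to identify the martingale integrand of a differentiable functional. Deterministic shifts of BSDEs appear in Mastrolia, Possama\"i and R\'eveillac~\cite{MPR}. The adjoint process of a linear BSDE and the exponentially weighted energy estimate are taken from El Karoui, Peng and Quenez~\cite{EPQ}, and the Euler estimate follows Cont and Lu~\cite{CL}. Geiss and Ylinen~\cite{GY} and Geiss and Zhou~\cite{GZ} also obtain time regularity for non-Markovian BSDEs by changing the noise and applying stability estimates; they resample the Brownian motion instead of shifting it. What we believe to be new is the use of the shift as an inequality that is tested against the projection error.

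Section~\ref{sec:prelim} sets out the assumptions and the standard estimates. Section~\ref{sec:Picard} defines the scheme and proves the theorem, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:prelim}

This section collects the facts that we need about the FBSDE and the Euler scheme.

\subsection{Path-dependent FBSDEs}

Let $W$ be an $\ell$-dimensional Brownian motion on $(\Omega,\cF,\bP)$ with augmented natural filtration $(\cF_s)$. Let $D$ be the space of c\`adl\`ag paths from $[0,T]$ to $\R^d$ with the supremum norm $\|\cdot\|_\infty$, and write $\omega_s=\omega(s\wedge\cdot)$. Vectors and matrices carry the Euclidean norm $|\cdot|$. Fix $t\in[0,T)$ and $\gamma\in D$, and put
\[
 M:=1+\|\gamma_t\|_\infty .
\]
For $1\le p<\infty$, let $\|\cdot\|_p$ be the norm of $L^p(\bP)$. For a process $A$ on $[t,T]$, set
\[
 A^*(s)=\sup_{t\le r\le s}|A(r)|,\quad A^*=A^*(T),\quad
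 \|A\|_{\bS^p}=\|A^*\|_p,\quad
 \|A\|_{\bH^p}=\Big\|\Big(\int_t^T|A|^2\,ds\Big)^{1/2}\Big\|_p .
\]
The spaces $\bS^p$ and $\bH^p$ consist of the adapted c\`adl\`ag processes and the progressively measurable processes, respectively, of finite norm. The inner product of $\bH^2$ is $\langle\cdot,\cdot\rangle$.

We study the system given by $X=\gamma$ on $[0,t]$ and, for $t\le s\le T$,
\begin{align}
 X(s)&=\gamma(t)+\int_t^sb(r,X_r)\,dr+\int_t^s\sigma(r,X_r)\,dW(r),\label{eq:sde}\\
 Y(s)&=g(X_T)+\int_s^Tf(r,X_r,Y(r),Z(r))\,dr-\int_s^TZ(r)\cdot dW(r).\label{eq:bsde}
\end{align}
The coefficients $b,\sigma,f,g$ are deterministic and take values in $\R^d$, $\R^{d\times\ell}$, $\R$ and $\R$. The following conditions are Assumptions~2.1 and~2.3 of \cite{JP}.

\begin{assume}\label{asm:lip}
There are $K_1,K_2>0$ such that, for all $s,s'\in[0,T]$, $\omega,\omega'\in D$, $y,y'\in\R$ and $z,z'\in\R^\ell$,
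\begin{align*}
 |b(s,\omega)-b(s',\omega')|+|\sigma(s,\omega)-\sigma(s',\omega')|
   &\le K_1\big(\sqrt{|s-s'|}+\|\omega_s-\omega'_{s'}\|_\infty\big),\\
 |f(s,\omega,y,z)-f(s',\omega',y',z')|
   &\le K_1\big(\sqrt{|s-s'|}+\|\omega_s-\omega'_{s'}\|_\infty\\
   &\qquad\qquad+|y-y'|+|z-z'|\big),\\
 |g(\omega)-g(\omega')|&\le K_1\|\omega-\omega'\|_\infty ,
\end{align*}
and both $|b(s,0)|+|\sigma(s,0)|$ and $|f(s,0,0,0)|+|g(0)|$ are at most $K_2$.
\end{assume}

This assumption is in force throughout. Unless stated otherwise, $C$ is a constant that depends only on $T,d,\ell,K_1,K_2$ and may change between occurrences. Subscripts indicate further dependence.

\begin{proposition}\label{prop:standard}
Let $p\ge2$.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:sde} has a unique solution, and for $t\le r\le s\le T$,
\[
 \E\|X_T\|_\infty^p\le C_pM^p,\qquad \E\|X_s-X_r\|_\infty^p\le C_pM^p(s-r)^{p/2}.
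\]
\item Let $\xi\in L^p(\cF_T)$. Let $G(s,y,z)$ be progressively measurable and $L$-Lipschitz in $(y,z)$, with $G(\cdot,0,0)\in\bH^p$. The BSDE with terminal value $\xi$ and driver $G$ has a unique solution $(y,z)$ in $\bS^2\times\bH^2$, and
\[
 \|y\|_{\bS^p}+\|z\|_{\bH^p}\le C_{p,L}\big(\|\xi\|_p+\|G(\cdot,0,0)\|_{\bH^p}\big).
\]
\end{enumerate}
\end{proposition}

For existence and uniqueness in (i), see \cite[Chapter~V, Theorem~7]{Protter}. The two bounds are the usual consequences of linear growth, the Burkholder--Davis--Gundy (BDG) inequality and Gr\"onwall's lemma. For (ii), see \cite[Proposition~3.2 and Theorem~4.2]{BDHPS}.

It follows that \eqref{eq:sde}--\eqref{eq:bsde} has a unique solution $(X,Y,Z)$. With $F(s):=f(s,X_s,Y(s),Z(s))$, it satisfies
\begin{equation}\label{eq:moments}
 \|Y\|_{\bS^p}+\|Z\|_{\bH^p}+\|F\|_{\bH^p}\le C_pM,\qquad p\ge2 .
\end{equation}

\begin{remark}\label{rem:law}
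The value $Y(t)$ is a constant, and it is the same for every probability space and driving Brownian motion. To see this, solve the system on the Wiener space of paths on $[t,T]$ starting at $0$, whose initial $\sigma$-field is trivial. Composing this solution with $W(\cdot)-W(t)$ gives a solution on $\Omega$, which equals $(X,Y,Z)$ by uniqueness.
\end{remark}

We need the usual stability estimate for SDEs with an exponent below $2$, so we include its proof.

\begin{lemma}\label{lem:gronwall}
Let $p\ge1$, and let $\Delta,A\in\bS^p$ satisfy $\Delta=A+\int_t^\cdot\mu\,dr+\int_t^\cdot\nu\,dW$, where $\mu,\nu$ are progressively measurable and $|\mu(r)|+|\nu(r)|\le L\Delta^*(r)$. Then $\|\Delta\|_{\bS^p}\le C_{p,L}\|A\|_{\bS^p}$.
\end{lemma}

\begin{proof}
If $t\le r\le s\le T$ and $s-r\le\tau$, the BDG inequality gives
\[
 \|\Delta^*(s)\|_p\le\|\Delta^*(r)\|_p+2\|A\|_{\bS^p}+C_pL(\tau+\sqrt\tau)\|\Delta^*(s)\|_p .
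\]
Choose $\tau$ with $C_pL(\tau+\sqrt\tau)\le\frac12$ and absorb the last term. Starting from $\Delta^*(t)=|A(t)|$, at most $\lceil T/\tau\rceil$ applications give the claim.
\end{proof}

\subsection{Euler scheme for path-dependent SDEs}

Let $\pi=\{t=t_0<\dots<t_n=T\}$, $h_i=t_{i+1}-t_i$ and $|\pi|=\max_ih_i$. Write $\Delta W_i=W(t_{i+1})-W(t_i)$ and $\E_i=\E[\,\cdot\,|\cF_{t_i}]$. Set $\ul s=t_i$ for $s\in[t_i,t_{i+1})$, and $\ul T=T$. The Euler approximation $X^\pi$ equals $\gamma$ on $[0,t]$, is constant on each $[t_i,t_{i+1})$, and satisfies
\[
 X^\pi(t_{i+1})=X^\pi(t_i)+b(t_i,X^\pi_{t_i})h_i+\sigma(t_i,X^\pi_{t_i})\Delta W_i .
\]
In particular, the stopped paths $X^\pi_s$ and $X^\pi_{\ul s}$ coincide. Cont and Lu~\cite{CL} proved the next estimate for uniform partitions. We repeat their argument in a form that covers all partitions.

\begin{lemma}\label{lem:euler}
We have $\E\|X^\pi_T\|_\infty^4\le CM^4$. If $|\pi|\le e^{-1}$, then
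\[
 \E\|X_T-X^\pi_T\|_\infty^2\le CM^2|\pi|\log\frac1{|\pi|}.
\]
\end{lemma}

\begin{proof}
Let $\bar X(s)=\gamma(t)+\int_t^sb(\ul r,X^\pi_r)\,dr+\int_t^s\sigma(\ul r,X^\pi_r)\,dW(r)$. Since $X^\pi(s)=\bar X(\ul s)$, the moment bound follows from linear growth, BDG and Gr\"onwall's lemma.

Put $w=\sup_{t\le s\le T}|W(s)-W(\ul s)|$. By Doob's inequality and the growth of Gaussian moments,
\[
 \E w^p\le\sum_i(Cph_i)^{p/2}\le\frac T{|\pi|}\,(Cp|\pi|)^{p/2},\qquad p\ge2,
\]
with $C$ independent of $p$. The choice $p=4\log(1/|\pi|)$ gives $\|w\|_4^2\le\|w\|_p^2\le C|\pi|\log(1/|\pi|)$. Moreover, $(\bar X-X^\pi)^*\le C(1+\|X^\pi_T\|_\infty)(|\pi|+w)$. We apply the Cauchy--Schwarz inequality to this product and Doob's inequality to the martingale part of $X-\bar X$. For $\phi(s)=\E\|X_s-X^\pi_s\|_\infty^2$, the result is
\[
 \phi(s)\le CM^2|\pi|\log\frac1{|\pi|}+C\int_t^s\big(|\pi|+\phi(r)\big)\,dr .
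\]
Gr\"onwall's lemma finishes the proof.
\end{proof}

\section{Picard iteration method}\label{sec:Picard}

The iterates $(Y^m,Z^m)$ are constant on each $[t_i,t_{i+1})$ and start from $(Y^0,Z^0)=(0,0)$. Given $(Y^m,Z^m)$, put $F^m(s)=f(\ul s,X^\pi_{\ul s},Y^m(s),Z^m(s))$ for $t\le s<T$, and define, for $0\le i<n$,
\begin{equation}\label{eq:scheme}
\begin{aligned}
 Y^{m+1}(t_i)&=\E_i\Big[g(X^\pi_T)+\sum_{j=i}^{n-1}F^m(t_j)h_j\Big],\\
 Z^{m+1}(t_i)&=\E_i\Big[\frac{\Delta W_i}{h_i}\Big(g(X^\pi_T)+\sum_{j=i+1}^{n-1}F^m(t_j)h_j\Big)\Big].
\end{aligned}
\end{equation}
These are the processes $(Y^{\gamma_t,\pi,m},Z^{\gamma_t,\pi,m})$ of \cite{JP}. There, $\E_i$ is written as an average over Brownian continuations of the path after $t_i$, which is the same operation because $W$ has independent increments.

For $v\in\bH^2$, define
\[
 (\Pi v)(s)=\frac1{h_i}\,\E_i\int_{t_i}^{t_{i+1}}v(r)\,dr,\qquad s\in[t_i,t_{i+1}).
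\]
Then $\Pi$ is the orthogonal projection of $\bH^2$ onto the adapted processes that are constant on each $[t_i,t_{i+1})$. Suppose that $F^m\in\bH^2$, and let $(\tilde Y^{m+1},\tilde Z^{m+1})\in\bS^2\times\bH^2$ solve
\begin{equation}\label{eq:tilde}
 \tilde Y^{m+1}(s)=g(X^\pi_T)+\int_s^TF^m\,dr-\int_s^T\tilde Z^{m+1}\cdot dW .
\end{equation}
We claim that
\begin{equation}\label{eq:identify}
 Y^{m+1}(s)=\tilde Y^{m+1}(\ul s),\qquad Z^{m+1}(s)=(\Pi\tilde Z^{m+1})(s),\qquad t\le s<T.
\end{equation}
The first identity follows by applying $\E_i$ to \eqref{eq:tilde} at $s=t_i$. For the second, multiply the same equation by $\Delta W_i$ before applying $\E_i$. The $\cF_{t_i}$-measurable terms $\tilde Y^{m+1}(t_i)$ and $F^m(t_i)h_i$ drop out, and It\^o's isometry leaves $h_iZ^{m+1}(t_i)=\E_i\int_{t_i}^{t_{i+1}}\tilde Z^{m+1}\,dr$. By induction, $F^m\in\bH^2$ and \eqref{eq:identify} holds for every $m\ge0$.

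\subsection{Smooth drivers}

In this subsection we prove the general form of \eqref{eq:model} under one extra condition. It concerns only the finite-dimensional variables of $f$, and it is removed in Proposition~\ref{prop:reg}.

\begin{assume}\label{asm:smooth}
For every $(s,\omega)$, the function $f(s,\omega,\cdot,\cdot)$ is differentiable, and its gradient is Lipschitz with a constant $K_3$ independent of $(s,\omega)$.
\end{assume}

The constants $C$ below do not depend on $K_3$. Let $\alpha(s)$ and $\beta(s)$ be the values of $\partial_yf$ and $\nabla_zf$ at $(s,X_s,Y(s),Z(s))$. Both are bounded by $K_1$. Define a positive process $\Gamma$ and a matrix-valued process $\theta$ by
\[
 d\Gamma=\Gamma\,(\alpha\,ds+\beta\cdot dW),\quad\Gamma(t)=1,\qquad
 \theta(s)=\Gamma(s)^{-1}\sigma(s,X_s).
\]
Both $\Gamma$ and $\Gamma^{-1}$ solve linear SDEs with bounded coefficients. Their $\bS^{12}$ norms are therefore at most $C$, and their increments over $[r,s]$ have $L^{12}$ norm at most $C\sqrt{s-r}$. By Assumption~\ref{asm:lip} and Proposition~\ref{prop:standard}(i), the process $\sigma(s,X_s)$ satisfies the same two bounds with $CM$ in place of $C$. H\"older's inequality gives
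\begin{equation}\label{eq:theta}
 \|\theta\|_{\bS^6}\le CM,\qquad\|\theta(s)-\theta(r)\|_6\le CM\sqrt{s-r},\qquad t\le r\le s\le T.
\end{equation}
We use the exponent $3/2$ below because $\frac23=\frac16+\frac12$.

\begin{lemma}\label{lem:dual}
Let Assumptions~\ref{asm:lip} and~\ref{asm:smooth} hold. For every $\R^\ell$-valued $v\in\bH^2$,
\begin{equation}\label{eq:dual}
 |\langle Z,v\rangle|\le C\,\Big\|\int_t^\cdot\theta(r)v(r)\,dr\Big\|_{\bS^{3/2}} .
\end{equation}
\end{lemma}

\begin{proof}
Write $U=\int_t^\cdot\theta v\,dr$. Since $\|U\|_{\bS^{3/2}}\le\sqrt T\,\|\theta\|_{\bS^6}\|v\|_{\bH^2}$, both sides of \eqref{eq:dual} are continuous in $v$. Approximating $v$ by $v\mathbf 1_{\{|v|\le N\Gamma\}}$, we may assume that $u:=v/\Gamma$ is bounded by a constant $N$. Then $U=\int_t^\cdot\sigma(r,X_r)u(r)\,dr$ belongs to every $\bS^p$. Let $0<\epsilon\le1/N$. The constants implicit in $O(\cdot)$ below may depend on all the data, including $N$ and $K_3$, but not on $\epsilon$.

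\smallskip
\emph{The shift.}
By Girsanov's theorem, $W^\epsilon(s)=W(s)+\epsilon\int_t^{s\vee t}u\,dr$ is an $(\cF_s)$-Brownian motion on $[0,T]$ under the measure $\bQ$ with
\[
 \frac{d\bQ}{d\bP}=\exp\Big(-\epsilon\int_t^Tu\cdot dW-\frac{\epsilon^2}2\int_t^T|u|^2\,dr\Big).
\]
Let $(X^\epsilon,Y^\epsilon,Z^\epsilon)$ solve \eqref{eq:sde}--\eqref{eq:bsde} under $\bQ$, with $W^\epsilon$ and its augmented filtration in place of $W$ and $(\cF_s)$. This solution is adapted to $(\cF_s)$. It lies in $\bS^p\times\bS^p\times\bH^p$ for every $p$ under $\bQ$, and hence also under $\bP$, because $d\bP/d\bQ$ has moments of all orders. Its stochastic integrals are unchanged when computed in $(\cF_s)$ under the equivalent measure $\bP$. We may therefore substitute $dW^\epsilon=dW+\epsilon u\,ds$ in its equations and work under $\bP$.

Put $(\delta X,\delta Y,\delta Z)=(X^\epsilon-X,Y^\epsilon-Y,Z^\epsilon-Z)$. By Remark~\ref{rem:law},
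\begin{equation}\label{eq:invariance}
 \delta Y(t)=0 .
\end{equation}

\emph{The forward equation.}
We have $\delta X=\epsilon U+\int_t^\cdot\mu\,dr+\int_t^\cdot\nu\,dW$, where
\[
 \nu(r)=\sigma(r,X^\epsilon_r)-\sigma(r,X_r),\qquad
 \mu(r)=b(r,X^\epsilon_r)-b(r,X_r)+\epsilon\nu(r)u(r).
\]
Since $\epsilon|u|\le1$, we have $|\mu(r)|+|\nu(r)|\le2K_1(\delta X)^*(r)$. Lemma~\ref{lem:gronwall} yields
\begin{equation}\label{eq:dX}
 \|\delta X\|_{\bS^p}\le C_p\,\epsilon\,\|U\|_{\bS^p},\qquad p\ge1 .
\end{equation}

\emph{The backward equation.}
The pair $(\delta Y,\delta Z)$ solves the BSDE with terminal value $g(X^\epsilon_T)-g(X_T)$ and driver
\[
 G(s,y,z)=f\big(s,X^\epsilon_s,Y(s)+y,Z(s)+z\big)-F(s)-\epsilon\,(Z(s)+z)\cdot u(s).
\]
This driver is Lipschitz in $(y,z)$, uniformly in $\epsilon$. Also,
\[
 |\delta Y(T)|\le K_1(\delta X)^*,\qquad |G(s,0,0)|\le K_1(\delta X)^*+\epsilon N|Z(s)| .
\]
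Proposition~\ref{prop:standard}(ii), \eqref{eq:moments} and \eqref{eq:dX}, all with $p=4$, give
\begin{equation}\label{eq:dYZ}
 \|\delta Y\|_{\bS^4}+\|\delta Z\|_{\bH^4}=O(\epsilon).
\end{equation}
In the first term of $G$, replace $X^\epsilon$ by $X$ using the Lipschitz bound, and then apply Taylor's formula in $(y,z)$. This gives
\[
 G(\cdot,\delta Y,\delta Z)=\alpha\,\delta Y+\beta\cdot\delta Z-\epsilon\,Z\cdot u+R,
\]
where
\begin{equation}\label{eq:remainder}
 |R|\le K_1(\delta X)^*+K_3\big(|\delta Y|^2+|\delta Z|^2\big)+\epsilon N|\delta Z| .
\end{equation}
By It\^o's product rule and the identity $\Gamma u=v$,
\[
 d(\Gamma\,\delta Y)=(\epsilon\,Z\cdot v-\Gamma R)\,ds+\Gamma\,(\delta Z+\beta\,\delta Y)\cdot dW .
\]
The last integrand is in $\bH^2$. Taking expectations and using \eqref{eq:invariance}, we obtain
\[
 \epsilon\,\langle Z,v\rangle=\E\Big[\Gamma(T)\,\delta Y(T)+\int_t^T\Gamma R\,ds\Big].
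\]
By \eqref{eq:dYZ} and the Cauchy--Schwarz inequality, the last two terms of \eqref{eq:remainder} contribute $O(\epsilon^2)$ to the right side. H\"older's inequality and \eqref{eq:dX} with $p=3/2$ now give
\[
 \epsilon\,|\langle Z,v\rangle|\le K_1(1+T)\|\Gamma\|_{\bS^3}\|\delta X\|_{\bS^{3/2}}+O(\epsilon^2)
 \le C\epsilon\,\|U\|_{\bS^{3/2}}+O(\epsilon^2).
\]
Divide by $\epsilon$ and let $\epsilon\to0$.
\end{proof}

The right side of \eqref{eq:dual} is small when $v$ is orthogonal to the adapted step processes.

\begin{lemma}\label{lem:osc}
Let $\theta$ be an adapted continuous process satisfying \eqref{eq:theta}. If $v\in\bH^2$ and $\Pi v=0$, then
\[
 \Big\|\int_t^\cdot\theta(r)v(r)\,dr\Big\|_{\bS^{3/2}}\le CM\sqrt{|\pi|}\,\|v\|_{\bH^2}.
\]
\end{lemma}

\begin{proof}
Set
\[
 V=\Big(\int_t^T|v|^2\,dr\Big)^{1/2},\qquad
 \Theta=\Big(\int_t^T|\theta(r)-\theta(\ul r)|^2\,dr\Big)^{1/2},\qquad
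 \xi_i=\theta(t_i)\int_{t_i}^{t_{i+1}}v\,dr .
\]
For $s\in[t_k,t_{k+1}]$,
\[
 \int_t^s\theta v\,dr=\int_t^s\big(\theta(r)-\theta(\ul r)\big)v(r)\,dr+\sum_{i<k}\xi_i+\theta(t_k)\int_{t_k}^sv\,dr .
\]
By the Cauchy--Schwarz inequality, the first term is bounded by $\Theta V$, while the last term and $(\sum_i|\xi_i|^2)^{1/2}$ are both bounded by $\sqrt{|\pi|}\,\theta^*V$. Since $\Pi v=0$, we have $\E_i\xi_i=0$, so the discrete BDG inequality applies to the middle term. Therefore
\[
 \Big\|\int_t^\cdot\theta v\,dr\Big\|_{\bS^{3/2}}
 \le\|\Theta V\|_{3/2}+C\sqrt{|\pi|}\,\|\theta^*V\|_{3/2}
 \le\big(\|\Theta\|_6+C\sqrt{|\pi|}\,\|\theta\|_{\bS^6}\big)\|v\|_{\bH^2}.
\]
Minkowski's inequality gives $\|\Theta\|_6^2\le\int_t^T\|\theta(r)-\theta(\ul r)\|_6^2\,dr$, and the claim follows from \eqref{eq:theta}.
\end{proof}

\subsection{Main results}

We return to Lipschitz coefficients. The time regularity of $Z$ and of $Y$ follows from two choices of $v$ in Lemma~\ref{lem:dual}.

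\begin{proposition}\label{prop:reg}
Let Assumption~\ref{asm:lip} hold. For every partition $\pi$ of $[t,T]$,
\begin{equation}\label{eq:reg}
 \|Z-\Pi Z\|_{\bH^2}^2+\max_{0\le i<n}\E\sup_{t_i\le s\le t_{i+1}}|Y(s)-Y(t_i)|^2\le CM^2|\pi| .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that Assumption~\ref{asm:smooth} holds. For $v=Z-\Pi Z$, orthogonality and Lemmas~\ref{lem:dual} and~\ref{lem:osc} give
\[
 \|v\|_{\bH^2}^2=\langle Z,v\rangle\le CM\sqrt{|\pi|}\,\|v\|_{\bH^2}.
\]
This bounds the first term. For $v=Z\mathbf 1_{[t_i,t_{i+1})}$, Lemma~\ref{lem:dual} and H\"older's inequality give
\[
 \|v\|_{\bH^2}^2=\langle Z,v\rangle\le C\sqrt{h_i}\,\|\theta\|_{\bS^6}\|v\|_{\bH^2},
\]
so that $\E\int_{t_i}^{t_{i+1}}|Z|^2\,ds\le CM^2h_i$. By \eqref{eq:bsde}, Doob's inequality and \eqref{eq:moments},
\[
 \E\sup_{t_i\le s\le t_{i+1}}|Y(s)-Y(t_i)|^2\le2h_i\|F\|_{\bH^2}^2+8\,\E\int_{t_i}^{t_{i+1}}|Z|^2\,ds\le CM^2h_i .
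\]

For general $f$ and $0<\eta\le1$, let $f^\eta$ be the convolution of $f$ in $(y,z)$ with a smooth probability density supported in the ball of radius $\eta$. Then $|f^\eta-f|\le2K_1\eta$. The driver $f^\eta$ satisfies Assumption~\ref{asm:smooth}, and it satisfies Assumption~\ref{asm:lip} with constants $K_1$ and $K_2+2K_1$. The corresponding solutions $(Y^\eta,Z^\eta)$ thus obey \eqref{eq:reg} with $C$ independent of $\eta$. Proposition~\ref{prop:standard}(ii), applied to $(Y^\eta-Y,Z^\eta-Z)$, shows that they converge to $(Y,Z)$ in $\bS^2\times\bH^2$ as $\eta\to0$. The left side of \eqref{eq:reg} is continuous on this space, so the bound passes to the limit.
\end{proof}

We measure the error of the scheme \eqref{eq:scheme} as in \cite{JP}, by
\[
 \Err_m=\max_{0\le i<n}\E\sup_{t_i\le s\le t_{i+1}}|Y(s)-Y^m(t_i)|^2
 +\sum_{i=0}^{n-1}\E\int_{t_i}^{t_{i+1}}|Z(s)-Z^m(t_i)|^2\,ds .
\]

\begin{theorem}\label{thm:main}
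Let Assumption~\ref{asm:lip} hold, let $0<\kappa<1$, and put $\lambda=6K_1^2(1+T)/\kappa$. If $|\pi|\le\min\{e^{-1},\lambda^{-1}\log2\}$, then for every $m\ge0$,
\[
 \Err_m\le C_\kappa\,(1+\|\gamma_t\|_\infty)^2\Big(|\pi|\log\frac1{|\pi|}+\kappa^m\Big).
\]
In particular, the choice $\kappa=\frac12$ gives the bound \eqref{eq:JP} of \cite[Theorem~3.9]{JP}.
\end{theorem}

\begin{proof}
For $v\in\bH^2$, write $[v]^2=\E\int_t^Te^{\lambda s}|v(s)|^2\,ds$. Set
\[
 \cE=M^2|\pi|+\E\|X_T-X^\pi_T\|_\infty^2,\qquad
 a_m=e^{\lambda T}\,\E|g(X_T)-g(X^\pi_T)|^2+\lambda^{-1}[F-F^m]^2 .
\]
Fix $m$, and let $y=Y-\tilde Y^{m+1}$ and $z=Z-\tilde Z^{m+1}$. By \eqref{eq:bsde} and \eqref{eq:tilde}, we have $dy=-(F-F^m)\,ds+z\cdot dW$. Apply It\^o's formula to $e^{\lambda s}y(s)^2$ and use $2y(F-F^m)\le\lambda y^2+\lambda^{-1}(F-F^m)^2$. This gives
\begin{equation}\label{eq:energy}
 e^{\lambda s}\,\E|y(s)|^2+\E\int_s^Te^{\lambda r}|z(r)|^2\,dr\le a_m,\qquad t\le s\le T.
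\end{equation}
By \eqref{eq:identify}, for $t_i\le s\le t_{i+1}$,
\begin{equation}\label{eq:split}
 Y(s)-Y^{m+1}(t_i)=\big(Y(s)-Y(t_i)\big)+y(t_i),\qquad Z-Z^{m+1}=(Z-\Pi Z)+\Pi z .
\end{equation}
Proposition~\ref{prop:reg} and \eqref{eq:energy} therefore imply
\begin{equation}\label{eq:err}
 \Err_{m+1}\le CM^2|\pi|+4a_m .
\end{equation}

It remains to bound $a_m$. By Assumption~\ref{asm:lip}, \eqref{eq:split} and the identity $X^\pi_{\ul s}=X^\pi_s$,
\[
 |F(s)-F^{m+1}(s)|\le K_1\big(\rho(s)+|y(\ul s)|+|(\Pi z)(s)|\big),
\]
where
\[
 \rho(s)=\sqrt{|\pi|}+\|X_s-X^\pi_s\|_\infty+|Y(s)-Y(\ul s)|+|(Z-\Pi Z)(s)| .
\]
Proposition~\ref{prop:reg} gives $[\rho]^2\le C_\kappa\cE$. On each interval of $\pi$, the weight $e^{\lambda s}$ varies by a factor of at most $2$, and $\Pi$ does not increase the $L^2(ds\otimes d\bP)$ norm. Hence \eqref{eq:energy} gives
\[
 \E\int_t^Te^{\lambda s}|y(\ul s)|^2\,ds\le2Ta_m,\qquad[\Pi z]^2\le2[z]^2\le2a_m .
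\]
The terminal term in $a_{m+1}$ is at most $e^{\lambda T}K_1^2\cE$. Altogether,
\[
 a_{m+1}\le C_\kappa\cE+\frac{3K_1^2}\lambda\,(2T+2)\,a_m=C_\kappa\cE+\kappa a_m .
\]
The moment bounds of Section~\ref{sec:prelim} give $a_0\le C_\kappa M^2$ and $\Err_0\le CM^2$. Iterating the last inequality and using \eqref{eq:err}, we conclude that
\begin{equation}\label{eq:final}
 \Err_m\le C_\kappa\Big(\E\|X_T-X^\pi_T\|_\infty^2+M^2\big(|\pi|+\kappa^m\big)\Big),\qquad m\ge0 .
\end{equation}
The theorem now follows from Lemma~\ref{lem:euler}.
\end{proof}

\begin{remark}
In \cite{JP}, the bound \eqref{eq:reg} is proved for twice differentiable coefficients and is carried over to Lipschitz coefficients with an extra factor $\log(1/|\pi|)$. Proposition~\ref{prop:reg} has no such factor, and \eqref{eq:final} shows that the logarithm in the theorem comes only from the Euler approximation of $X$. It cannot be removed from the theorem, by the example in \cite[Remark~3.10]{JP}.
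\end{remark}

\begin{remark}
The freedom to choose any $\kappa\in(0,1)$ comes only from the choice of the weight $\lambda$. For Picard iterations in continuous time, rates faster than any geometric rate are known; see Hutzenthaler, Kruse and Nguyen~\cite{HKN}.
\end{remark}

\section{Conclusion}\label{sec:con}

We have proved the convergence theorem of Jang and Park under its original assumptions. Since $Y(t)$ does not depend on the driving Brownian motion, the martingale integrand satisfies the inequality \eqref{eq:dual}. Testing this inequality against $Z-\Pi Z$, and against $Z$ restricted to one interval, gives the time regularity of the solution. A single scalar recursion turns this regularity into the error bound for the Picard scheme.

\end{document}
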